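\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\def\Adm{\mathcal{A}dm}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cZ{\mathcal{Z}}
\def\barM{\overline{\mathcal{M}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The Class of the $d$-elliptic Locus via Split Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lian's formula for the class in $\barM_2$ of the space of degree $d$ admissible covers of genus 1 curves by genus 2 curves. The class is determined by its pairings with $\lambda^2$ and $\lambda\delta_0$, and both can be read off from the two elliptic factors of the Jacobian. What remains is a count of lattices. No cover of a singular curve is examined.
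\end{abstract}

\maketitle

\section{Introduction}

A curve is \textbf{$d$-elliptic} if it has a map of degree $d$ to a curve of genus 1. This note is about the following question.

\begin{question}\label{question}
Can the class of the $d$-elliptic locus in $\barM_2$ be computed without knowing how the covers degenerate?
\end{question}

Let $\Adm_{2/1,d}$ be the Harris--Mumford stack of degree $d$ admissible covers of a genus 1 curve by a genus 2 curve, with the two branch points ordered. Taking the stable model of the source gives a morphism $\pi_{2/1,d}:\Adm_{2/1,d}\to\barM_2$. Write $\sigma_k(d)=\sum_{a\mid d}a^k$. We answer Question \ref{question} affirmatively by giving a new proof of:

\begin{thm}[Lian {\cite[Theorem 1.1]{lian1}}]\label{main}
For every $d\ge1$, we have in $A^1(\barM_2)$
\begin{equation*}
[\pi_{2/1,d}]=\left(2\sigma_3(d)-2d\sigma_1(d)\right)\delta_0+\left(4\sigma_3(d)-4\sigma_1(d)\right)\delta_1.
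\end{equation*}
\end{thm}

For $d=2$ this is $6\delta_0+24\delta_1$, four times the bielliptic class of Faber--Pagani \cite[Proposition 2]{fp}. As in \cite{lian1}, one obtains:

\begin{cor}\label{modular}
The series $\sum_{d\ge1}[\pi_{2/1,d}]q^d$ is a quasi-modular form with coefficients in $A^1(\barM_2)$.
\end{cor}

The Jacobian of a $d$-elliptic curve contains two complementary elliptic curves (see \S\ref{split}). The main step uses only these, and applies to any surface of curves with split Jacobian.

\begin{thm}\label{surface}
Let $S$ be a smooth projective surface. Let $X\to S$ be a family of stable genus 2 curves, and let $E,F\to S$ be families of stable 1-pointed genus 1 curves, with moduli maps
\begin{equation*}
\phi:S\to\barM_2,\qquad \rho:S\to\barM_{1,1}\times\barM_{1,1}.
\end{equation*}
Suppose that over a dense open set $U\subset S$ the three families are smooth, and that $E,F$ are embedded in the relative Jacobian of $X$ as complementary elliptic subgroups of degree $n$. Then
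\begin{equation*}
[\phi]=\deg(\rho)\left(10\lambda-\frac{\delta_0}{n}\right).
\end{equation*}
\end{thm}

Nothing is assumed about $S-U$, so the boundary of $\Adm_{2/1,d}$ never has to be described. By contrast, the proofs of Theorem \ref{main} in \cite{lian1,lian2,lian3} intersect $\pi_{2/1,d}$ with curves in the boundary of $\barM_2$. They must list the admissible covers lying over those curves and find the multiplicity of each type. Here the classification and the local deformation theory are replaced by one application of the Picard--Lefschetz formula. Ramanujan's identity for $\sum\sigma_1(i)\sigma_1(d-i)$, used in \cite{lian1}, is not needed either.

Several ingredients are known. The description of split Jacobians by gluing along torsion is classical, see Frey--Kani \cite{fk} and Kuhn \cite{kuhn}; we include its proof. Kani \cite{kani} used it to relate covers of a \textit{fixed} elliptic curve to modular curves and to study their degenerations, and Lemma \ref{boundary} is close to that work. The coefficient of $\lambda$ amounts to the class of a Humbert surface in $\mathcal{A}_2$, found by van der Geer \cite{vdg}. The work closest to ours is that of Iribar L\'opez \cite{il}, who pairs Noether--Lefschetz cycles with classes divisible by $\lambda_g$, using gluing and the isogeny invariance of the Hodge bundle. Our pairing with $\lambda^2=2\lambda_2$, and the divisor sum producing $\sigma_3$, are the genus 2 case of his calculation. That pairing annihilates $\delta_0$. What we add is that the pairing with $\lambda\delta_0$ can be computed from the same data, and that the two together determine the class on all of $\barM_2$.

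Standard facts are recalled in \S\ref{prelim}. In \S\ref{test} we compute the two pairings and prove Theorem \ref{surface}. In \S\ref{count} we count the covers with prescribed $E$ and $F$. Theorem \ref{main} and Corollary \ref{modular} are deduced in \S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

The ground field is $\bC$, moduli spaces are stacks, and Chow groups are rational. The class $[\phi]$ of a proper morphism is the pushforward of the fundamental class. Zero-cycles are identified with their degrees, and a map that is not dominant has degree 0.

We write $\lambda$ for the first Chern class of the Hodge bundle. The classes $\delta_0$ and $\delta_1$ are those of the substacks of curves with a non-separating and a separating node, respectively. On $\barM_{1,1}$ we have $\delta_0=12\lambda$ and $\deg\lambda=\frac1{24}$. Hence the pullbacks $\alpha,\beta$ of $\lambda$ from the two factors of $\barM_{1,1}\times\barM_{1,1}$ satisfy
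\begin{equation}\label{ab}
\alpha^2=\beta^2=0,\qquad\alpha\beta=\tfrac1{576}.
\end{equation}

\subsection{Divisor classes on $\barM_2$}

By Mumford \cite[Theorem 10.1]{mumford}, $\delta_0,\delta_1$ form a basis of $A^1(\barM_2)$, and $10\lambda=\delta_0+2\delta_1$. So $\lambda,\delta_0$ is also a basis.

\begin{lem}\label{dual}
Every $D\in A^1(\barM_2)$ satisfies
\begin{equation*}
D=2880\,(D\cdot\lambda^2)\,\lambda-24\,(D\cdot\lambda\delta_0)\,\delta_0.
\end{equation*}
\end{lem}

\begin{proof}
The pullback of $\lambda$ under the gluing map $\barM_{1,2}\to\barM_2$ comes from $\barM_{1,1}$, so $\lambda^2\delta_0=0$. The gluing map $\barM_{1,1}\times\barM_{1,1}\to\barM_2$ has class $2\delta_1=10\lambda-\delta_0$, and it pulls $\lambda$ and $\delta_0$ back to $\alpha+\beta$ and $12(\alpha+\beta)$. By \eqref{ab}, we get $10\lambda^3=\frac1{288}$ and $-\lambda\delta_0^2=\frac1{24}$. The formula thus holds for $D=\lambda$ and $D=\delta_0$.
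\end{proof}

\subsection{Admissible covers}

Let $\cH_d$ be the Hurwitz stack of degree $d$ maps $f:X\to Y$ between smooth connected curves of genus 2 and 1, simply branched over two ordered distinct points of $Y$. It is \'etale over $\cM_{1,2}$, hence smooth of dimension 2. All we use about $\Adm_{2/1,d}$ is that it is a proper Deligne--Mumford stack containing $\cH_d$ as a dense open substack, to which the source map $\cH_d\to\barM_2$ extends \cite{hm,acv}.

\subsection{Jacobians}\label{jac}

We use three general results.

\smallskip\noindent
(J1) \textit{Weil and Torelli} (\cite[Corollary 11.8.2]{bl}, \cite[Theorem 12.1]{milne}). A principally polarized abelian surface is either the Jacobian of a smooth genus 2 curve or a polarized product of elliptic curves, and not both. Isomorphisms of smooth genus 2 curves correspond bijectively to isomorphisms of their polarized Jacobians.

\smallskip\noindent
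(J2) \textit{Extension of homomorphisms} (\cite[Theorems 8.4/1 and 9.4/1]{blr}, \cite[Proposition I.2.7]{fc}). For a family of stable curves, possibly pointed, $\Pic^0$ is a semi-abelian scheme whose Lie algebra is dual to the Hodge bundle. Over a normal variety, a homomorphism of semi-abelian schemes given on a dense open set extends uniquely to the whole base.

\smallskip\noindent
(J3) \textit{Picard--Lefschetz} (\cite[Chapter X, \S9]{acg}). Take a family of stable curves, possibly pointed, over a disc and smooth away from $t=0$. Let the non-separating nodes of the central fiber have local equations $uv=t^{m_i}$, so that $\delta_0$ has multiplicity $\sum m_i$ at $t=0$. Their vanishing cycles $\gamma_i$ are primitive vectors in $H_1$ of a nearby fiber. With the loop around $0$ oriented suitably, once and for all, the monodromy $T$ and the intersection form satisfy
\begin{equation*}
\langle x,Tx\rangle=\sum m_i\langle x,\gamma_i\rangle^2.
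\end{equation*}

\subsection{Split abelian surfaces}\label{split}

For an abelian variety $A$, put $\Lambda_A=H_1(A,\bZ)$. We regard a polarization as an alternating form on $\Lambda_A$, signed so that on a Jacobian it is the intersection form.

Let $J$ be an abelian surface with principal polarization $\langle\ ,\ \rangle$, and let $E\subset J$ be an elliptic subgroup. The polarization restricts on $\Lambda_E$ to $n\langle\ ,\ \rangle_E$, where $\langle\ ,\ \rangle_E$ is the intersection form of $E$ and $n\ge1$. We call $n$ the \textit{degree} of $E$. The polarization is invariant under the complex structure, so $\Lambda_E^\perp=\Lambda_F$ for an elliptic subgroup $F$, the \textit{complement} of $E$. Put
\begin{equation*}
s(n)=\#\SL_2(\bZ/n)=n^3\prod_{p\mid n}(1-p^{-2}).
\end{equation*}

\begin{lem}[cf.\ \cite{fk,kuhn}]\label{glue}
The complement $F$ also has degree $n$, and the kernel of the addition map $E\times F\to J$ is the graph of an isomorphism $E[n]\to F[n]$.

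Conversely, given $E$, $F$ and $n$, there are exactly $s(n)$ isomorphism classes of principally polarized surfaces equipped with embeddings of $E$ and $F$ as complementary subgroups of degree $n$.
\end{lem}

\begin{proof}
Orthogonal projection maps $\Lambda_J$ into the dual lattice $\frac1n\Lambda_E$ of $\Lambda_E$, with kernel $\Lambda_F$. It is onto, because $\Lambda_E$ is saturated and $\Lambda_J$ is unimodular. So the kernel $\Lambda_J/(\Lambda_E\oplus\Lambda_F)$ of the addition map projects isomorphically to $E[n]$. By symmetry it projects isomorphically to $F[n']$, where $n'$ is the degree of $F$. Hence $n'=n$, and the first claim follows.

Conversely, the graph of an isomorphism $\psi:E[n]\to F[n]$ defines a lattice $\Lambda$ containing $\Lambda_E\oplus\Lambda_F$ with index $n^2$, in which both summands are saturated. The polarization must be $n\langle\ ,\ \rangle_E\oplus n\langle\ ,\ \rangle_F$. This form is positive and has determinant 1 on $\Lambda$, so it is a principal polarization exactly when it is integral on $\Lambda$. Its value on $\frac1n(x,y),\frac1n(x',y')\in\Lambda$ is
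\begin{equation*}
\tfrac1n\left(\langle x,x'\rangle_E+\langle y,y'\rangle_F\right)\equiv\tfrac1n(1+\det\psi)\langle x,x'\rangle_E\pmod{\bZ},
\end{equation*}
where $\det\psi\in\bZ/n$ is taken in symplectic bases. The condition is thus $\det\psi=-1$, which defines a coset of $\SL_2(\bZ/n)$.
\end{proof}

\section{Intersection with the test classes}\label{test}

Throughout this section we are in the setting of Theorem \ref{surface}. We write $\lambda,\delta_0,\alpha,\beta$ also for their pullbacks to $S$.

\begin{lem}\label{hodge}
On $S$ we have $\lambda=\alpha+\beta$.
\end{lem}

\begin{proof}
Over $U$, the kernel of the addition map $\mu:E\times F\to J(X)$ is killed by $n$, so there is a homomorphism $\nu$ with $\nu\mu=n$. By (J2), $\mu$ and $\nu$ extend to homomorphisms between $\Pic^0(E/S)\times_S\Pic^0(F/S)$ and $\Pic^0(X/S)$, still with $\nu\mu=n$. Hence $\mu$ induces an isomorphism of their Lie algebras, both of which have rank 2.
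\end{proof}

\begin{lem}\label{boundary}
On $S$ we have $n\,\alpha\delta_0=n\,\beta\delta_0=12\,\alpha\beta$.
\end{lem}

\begin{proof}
Let $D_X$ and $D_F$ be the divisors on $S$ obtained by pulling back $\delta_0$ under the moduli maps of $X$ and $F$. Their classes are $\delta_0$ and $12\beta$. Let $Z\subset S$ be an irreducible curve over whose general point $E$ is smooth, and let $m$ and $l$ be its multiplicities in $D_X$ and $D_F$. We claim that $l=nm$.

Restrict to a small disc transverse to $Z$ at a general point, and apply (J3) to $X$, so that $m=\sum m_i$. The monodromy $T$ is trivial on $\Lambda_E$. Thus $\sum m_i\langle x,\gamma_i\rangle^2=0$ for all $x\in\Lambda_E$, and every $\gamma_i$ lies in $\Lambda_E^\perp=\Lambda_F$.

Let $\gamma\in\Lambda_F$ be the vanishing cycle of $F$, or any primitive vector if $l=0$. For $x\in\Lambda_F$, applying (J3) to both $X$ and $F$ gives
\begin{equation*}
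n^2\sum m_i\langle x,\gamma_i\rangle_F^2=\langle x,Tx\rangle=n\langle x,Tx\rangle_F=nl\,\langle x,\gamma\rangle_F^2.
\end{equation*}
Taking $x=\gamma$ shows that each $\gamma_i$ is proportional to $\gamma$. Both are primitive, so $\gamma_i=\pm\gamma$. The displayed identity now gives $nm=l$, as claimed.

Therefore $nD_X-D_F$ is supported on curves over which $E$ is everywhere singular. The moduli map of $E$ contracts such curves, so $\alpha$ has degree 0 on them. Hence $\alpha(n\delta_0-12\beta)=0$. Exchanging $E$ and $F$ gives the other equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
By \eqref{ab}, on $S$ we have $\alpha^2=\beta^2=0$ and $\alpha\beta=\deg(\rho)/576$. The projection formula and Lemmas \ref{hodge} and \ref{boundary} give
\begin{equation*}
[\phi]\cdot\lambda^2=2\alpha\beta=\frac{\deg(\rho)}{288},\qquad
[\phi]\cdot\lambda\delta_0=\frac{24}{n}\alpha\beta=\frac{\deg(\rho)}{24n}.
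\end{equation*}
Substitute these into Lemma \ref{dual}.
\end{proof}

\section{Counting covers}\label{count}

Let $f:X\to Y$ be a degree $d$ map between smooth curves of genus 2 and 1. Let $E\subset J(X)$ be the image of $f^*:J(Y)\to J(X)$, and let $n$ be its degree. Its complement $F$ is the identity component of $\ker f_*$. Since $f^*$ multiplies intersection numbers by $d$, we have
\begin{equation}\label{dn}
d=n\cdot\deg\left(J(Y)\to E\right).
\end{equation}
Moreover $n>1$: otherwise $J(X)$ would be a polarized product by Lemma \ref{glue}, contrary to (J1).

In a family of covers, $E$ and $F$ form families of elliptic curves and $n$ is locally constant. So $\cH_d$ is a disjoint union of open substacks $\cH_{d,n}$, for $n\mid d$ and $n>1$, and we have morphisms
\begin{equation*}
\rho_{d,n}:\cH_{d,n}\to\cM_{1,1}\times\cM_{1,1},\qquad f\mapsto(E,F).
\end{equation*}

\begin{prop}\label{degree}
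The degree of $\rho_{d,n}$ is $2\,s(n)\,\sigma_1(d/n)$.
\end{prop}

\begin{proof}
By generic smoothness, it suffices to count the fiber over a very general pair $(E_0,F_0)$. A point of the fiber is a cover in $\cH_{d,n}$ together with isomorphisms $E\cong E_0$ and $F\cong F_0$. It has no automorphisms: one would act trivially on $J(X)$, hence on $X$ by (J1), hence on $Y$. We choose the data in three steps.

\textit{The source.} By Lemma \ref{glue}, there are $s(n)$ principally polarized surfaces $J$ with embeddings of $E_0,F_0$ as complementary subgroups of degree $n$. As $E_0$ and $F_0$ are not isogenous, they are the only elliptic subgroups of $J$. Neither has degree 1, so $J$ is not a polarized product. By (J1), $J$ is the Jacobian of a smooth curve $X$, unique up to unique isomorphism.

\textit{The map.} Up to isomorphism of $Y$, covers $f:X\to Y$ correspond bijectively, by $f\mapsto f^*$, to nonzero homomorphisms from elliptic curves to $J(X)$. The inverse is given by dualizing and composing with an Abel--Jacobi map. By \eqref{dn}, the degree $d$ covers with $E=E_0$ thus correspond to isogenies onto $E_0$ of degree $d/n$, that is, to sublattices of index $d/n$ in $\Lambda_{E_0}\cong\bZ^2$. Each sublattice has a unique basis $(a,0),(b,c)$ with $ac=d/n$ and $0\le b<a$, so there are $\sigma_1(d/n)$ of them.

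\textit{The branch points.} By Riemann--Hurwitz, $f$ has either two simple branch points or a single branch point. There are countably many $Y$ isogenous to $E_0$. Up to translation, each has finitely many degree $d$ covers with a single branch point, by the Riemann existence theorem. So, for fixed $E_0$, such covers occur for only countably many $F_0$, which we avoid. Every $f$ counted above then has two simple branch points, and these can be ordered in 2 ways.
\end{proof}

\section{The class of $\pi_{2/1,d}$}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cZ$ be an irreducible component of $\Adm_{2/1,d}$. It is the closure of a component $\cZ^\circ$ of some $\cH_{d,n}$. There is a generically finite surjection $S\to\cZ$ from a smooth projective surface over which $E$ and $F$ extend to stable families. Indeed, Chow's lemma \cite[Theorem 4.12]{dm} gives a generically finite surjection $S_0\to\cZ$ from a projective variety, and a general pencil of plane cubics gives a finite surjection $\bP^1\to\barM_{1,1}$. Pull back $\bP^1\times\bP^1\to\barM_{1,1}\times\barM_{1,1}$ to the preimage of $\cZ^\circ$ in $S_0$, and choose a dominant component. Then take for $S$ a smooth projective model of it on which the rational maps to $S_0$ and $\bP^1\times\bP^1$ are morphisms.

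Applying Theorem \ref{surface} to $S$ and dividing by the degree of $S\to\cZ$, we find
\begin{equation*}
[\pi_{2/1,d}|_{\cZ}]=\deg(\rho_{d,n}|_{\cZ^\circ})\left(10\lambda-\frac{\delta_0}{n}\right).
\end{equation*}
Summing over $\cZ$ and using Proposition \ref{degree} gives
\begin{equation}\label{sum}
[\pi_{2/1,d}]=2\sum_{n\mid d,\ n>1}\sigma_1(d/n)\,s(n)\left(10\lambda-\frac{\delta_0}{n}\right).
\end{equation}

The Dirichlet series of $\sigma_k(n)$, $s(n)$ and $s(n)/n$ are $\zeta(z)\zeta(z-k)$, $\zeta(z-3)/\zeta(z-1)$ and $\zeta(z-2)/\zeta(z)$, respectively. Multiplying each of the last two by that of $\sigma_1$ yields
\begin{equation*}
\sum_{n\mid d}\sigma_1(d/n)\,s(n)=\sigma_3(d),\qquad
\sum_{n\mid d}\sigma_1(d/n)\,\frac{s(n)}{n}=d\sigma_1(d).
\end{equation*}
The term $n=1$ omitted from \eqref{sum} is $2\sigma_1(d)(10\lambda-\delta_0)=4\sigma_1(d)\delta_1$. Therefore
\begin{equation}\label{answer}
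[\pi_{2/1,d}]=20\sigma_3(d)\lambda-2d\sigma_1(d)\delta_0-4\sigma_1(d)\delta_1.
\end{equation}
Substituting $10\lambda=\delta_0+2\delta_1$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modular}]
Let $E_2=1-24\sum\sigma_1(d)q^d$ and $E_4=1+240\sum\sigma_3(d)q^d$ be the Eisenstein series. By \eqref{answer},
\begin{equation*}
\sum_{d\ge1}[\pi_{2/1,d}]q^d=\frac{E_4-1}{12}\,\lambda+\frac{q}{12}\frac{dE_2}{dq}\,\delta_0+\frac{E_2-1}{6}\,\delta_1.
\end{equation*}
The ring of quasi-modular forms contains $1$, $E_2$ and $E_4$, and is closed under $q\frac{d}{dq}$.
\end{proof}

\end{document}
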